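\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\I{\mathcal I}
\newcommand\ov{\overline}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{center}
A SHORT PROOF OF THE GENERALIZED CHUI CONJECTURE
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Bezrukov recently proved Chui's conjecture on sums of Cauchy kernels, together with its extension to all even convex integrands and radial weights. We give a one-page proof of his theorem in full generality. It uses the mean value property, the uniqueness theorem for Fourier coefficients, and the fact that a convex function lies above its supporting lines.
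\end{abstract}

\section{Introduction}

Place $n$ unit charges at points $a_1,\dots,a_n$ of the unit circle $\T$. Up to a constant factor, the average strength of their planar field over the unit disk $\D$ is
\[
I_n(a)=\int_\D\Bigl|\sum_{k=1}^n\frac1{z-a_k}\Bigr|\,dA,
\]
where $dA$ is area measure. In 1971 Chui \cite{Chui} conjectured that no configuration gives a smaller value than the regular polygon
\[
a^0=(e^{2\pi ik/n})_{k=1}^n .
\]

\textbf{Known results.} Newman \cite{Newman} showed that $I_n(a)\ge\pi/18$ for all $n$ and $a$. Abakumov, Borichev and Fedorovskiy \cite{ABF} proved the analogue of the conjecture for $L^2$ norms with a class of radial weights. Corbett \cite{Corbett} gave other proofs in the $L^2$ setting and enlarged the class of weights. The conjecture itself was settled in 2026 by Bezrukov \cite{Bez}, who deduced it from the following theorem. His is the only earlier proof of it that we know.

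\begin{theorem}[Bezrukov]\label{main}
Let $n\ge1$, let $\Psi:\R\to\R$ be even and convex, and let $\rho:[0,1]\to[0,\infty)$ be measurable with $\int_0^1\rho(r)r\,dr<\infty$. For $a\in\T^n$ and $b\in\C^{n-1}$ put
\[
R_{a,b}(z)=\frac{\prod_{j=1}^{n-1}(z-b_j)}{\prod_{k=1}^n(z-a_k)},
\qquad
\I_n(a,b)=\int_\D\rho(|z|)\,\Psi\bigl(|R_{a,b}(z)|\bigr)\,dA .
\]
Then $\I_n(a,b)\ge\I_n(a^0,0)$ for all $a$ and $b$.
\end{theorem}

Since $\Psi\ge\Psi(0)$, these integrals are well defined, with values in $(-\infty,+\infty]$.

To obtain Chui's conjecture, let $b$ list the critical points of $q(z)=\prod_k(z-a_k)$. Then $\sum_k(z-a_k)^{-1}=q'/q=nR_{a,b}$, and $b=0$ when $a=a^0$. It remains to take $\rho=n$ and $\Psi(x)=|x|$. The choice $\Psi(x)=|x|^p$, $p\ge1$, covers $L^p$ norms with radial weights.

The purpose of this note is to prove Theorem \ref{main} by a shorter route. The key point is that, on each circle $|z|=r$, the mean of $\Psi(|R_{a,b}|)$ has a lower bound that is visibly independent of $(a,b)$ and visibly exact for $(a^0,0)$.

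\section{Proof overview}

On a fixed circle we replace $R_{a,b}$ by an analytic function $f$ of the same modulus, and attach a Blaschke product $B$ to the poles. By the mean value property, the integrals of $B^\ell$ and $fB^\ell$, $\ell\in\mathbb Z$, do not depend on $(a,b)$. Hence neither does the integral of any expression $g(B)+f\,h(B)$. For the regular polygon, $f=F(B)$ with an affine function $F$. For a general configuration, the supporting line of $\Psi$ at $|F(B)|$ bounds $\Psi(|f|)$ from below by the real part of such an expression, and the theorem follows.

The reduction to circles, the functions $f$, $B$ and $F(B)$ (up to constant factors), and the use of convexity all come from \cite{Bez}. There the minimum over $b$ is found separately for each $a$. Its value is computed by a M\"obius renormalization of $B$. Minimality is checked by differentiating in partial fraction coordinates, after smoothing $\Psi$ and separating the poles, with the help of a lemma proved by summing over the inverse branches of $B$. Comparing moments with those of the polygon makes all these steps unnecessary.

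The tools are classical. Lemma \ref{inv} below takes the place of \cite[Lemma 1]{Bez}. Its first half is a form of L\"owner's lemma, and its second half could also be read off from the theory of Aleksandrov--Clark measures (see \cite{CMR}). In probabilistic terms, $F(B)$ is the conditional expectation of $f$ given $B$, and our convexity step is the usual proof of the conditional Jensen inequality. None of this theory is assumed.

\section{Minimization on circles}

\textbf{Notation.} Let $m$ be normalized arc length on $\T$. Fix $r\in(0,1)$ and write $s=r^n$. For $a\in\T^n$ and $b\in\C^{n-1}$ define
\[
f(z)=\frac{\prod_{j=1}^{n-1}(r-\ov{b_j}z)}{\prod_{k=1}^n(1-r\ov{a_k}z)},
\qquad
B(z)=\prod_{k=1}^n\frac{r-\ov{a_k}z}{1-r\ov{a_k}z}.
\]
Both functions are analytic on $\ov\D$, with $f(0)=r^{n-1}$ and $B(0)=s$. For $z\in\T$ we have $|r-\ov cz|=|rz-c|$ for every $c\in\C$, and $|1-r\ov{a_k}z|=|rz-a_k|$. Therefore
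\begin{equation}\label{mod}
|f(z)|=|R_{a,b}(rz)|,\qquad |B(z)|=1\qquad(z\in\T).
\end{equation}

\begin{lemma}\label{inv}
For any bounded Borel functions $g,h:\T\to\C$, the integrals
\[
\int_\T g(B)\,dm\qquad\text{and}\qquad\int_\T f\,h(B)\,dm
\]
do not depend on $(a,b)$.
\end{lemma}

\begin{proof}
These are the integrals of $g$ and $h$ against the images under $B$ of the measures $dm$ and $f\,dm$. A complex Borel measure on $\T$ is determined by its Fourier coefficients, so it suffices to consider integer powers of $B$. For $\ell\ge0$,
\[
\int_\T B^{\ell}\,dm=\int_\T B^{-\ell}\,dm=s^\ell,\qquad
\int_\T fB^{\ell}\,dm=r^{n-1}s^\ell,\qquad
\int_\T fB^{-\ell-1}\,dm=0 .
\]
Indeed, the integrals of $B^\ell$ and $fB^\ell$ are given by the mean value property, and $B^{-\ell}=\ov{B^\ell}$ on $\T$. The last integrand,
\[
fB^{-\ell-1}=\frac{\prod_{j=1}^{n-1}(r-\ov{b_j}z)}{\prod_{k=1}^n(r-\ov{a_k}z)}\cdot B^{-\ell},
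\]
is analytic for $|z|>r$ and tends to $0$ at infinity, so its mean over $\T$ is zero. None of these values involves $a$ or $b$.
\end{proof}

\begin{theorem}\label{circ}
Let $\Psi:\R\to\R$ be even and convex. For all $r\in(0,1)$, $a\in\T^n$ and $b\in\C^{n-1}$,
\[
\int_\T\Psi\bigl(|R_{a,b}(rz)|\bigr)\,dm(z)\ \ge\ \int_\T\Psi\bigl(|R_{a^0,0}(rz)|\bigr)\,dm(z).
\]
\end{theorem}

\begin{proof}
For the configuration $(a^0,0)$ the functions $f$ and $B$ become
\[
f_0(z)=\frac{r^{n-1}}{1-sz^n},\qquad B_0(z)=\frac{s-z^n}{1-sz^n}.
\]
Thus $f_0=F(B_0)$, where $F(w)=r^{n-1}(1-sw)/(1-s^2)$. Note that $F$ has no zeros in $\ov\D$.

The right derivative $\Psi'$ is nonnegative and nondecreasing on $[0,\infty)$. Hence for $u,v\in\C$ with $v\ne0$,
\begin{equation}\label{tan}
\Psi(|u|)-\Psi(|v|)\ \ge\ |v|\,\Psi'(|v|)\Bigl(\Bigl|\frac uv\Bigr|-1\Bigr)\ \ge\ |v|\,\Psi'(|v|)\Bigl(\re\frac uv-1\Bigr),
\end{equation}
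with equality throughout when $u=v$. Taking $u=f$ and $v=F(B)$ gives
\begin{equation}\label{low}
\Psi(|f|)\ \ge\ \re\bigl(g(B)+f\,h(B)\bigr)\qquad\text{on }\T,
\end{equation}
where $g=\Psi(|F|)-|F|\,\Psi'(|F|)$ and $h=|F|\,\Psi'(|F|)/F$ are bounded Borel functions on $\T$ that do not depend on $(a,b)$. For $(a^0,0)$ we have $u=v$, so \eqref{low} is an equality. By Lemma \ref{inv},
\begin{align*}
\int_\T\Psi(|f|)\,dm&\ge\re\int_\T\bigl(g(B)+f\,h(B)\bigr)\,dm\\
&=\re\int_\T\bigl(g(B_0)+f_0\,h(B_0)\bigr)\,dm=\int_\T\Psi(|f_0|)\,dm .
\end{align*}
In view of \eqref{mod}, this is the assertion.
\end{proof}

\section{Proof of Theorem 1}

Multiply the inequality of Theorem \ref{circ} by $2\pi r\rho(r)$ and integrate over $0<r<1$. Tonelli's theorem applies after the constant $\Psi(0)$ is subtracted from $\Psi$, and gives $\I_n(a,b)\ge\I_n(a^0,0)$. \qed

\begin{remark}
The same proof identifies the minimizers. Suppose that $\Psi$ is strictly increasing on $[0,\infty)$, that $\rho>0$ on a set of positive measure, and that $\I_n(a,b)=\I_n(a^0,0)<\infty$. Then equality holds in Theorem \ref{circ} for infinitely many $r$.

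Fix such an $r$. Since $\Psi'>0$ on $(0,\infty)$, equality in the second step of \eqref{tan} shows that $f/F(B)$ is real on $\T$. This function is analytic on $\ov\D$ and equals $1$ at the origin, so $f=F(B)$. Clearing denominators and comparing coefficients of $z^k$, we get
\[
(1-r^{2n})\,e_k(b)=(r^{2k}-r^{2n})\,e_k(a),\qquad 1\le k\le n-1,
\]
where $e_k$ is the $k$th elementary symmetric polynomial. As this holds for infinitely many $r$, it is an identity of polynomials in $r$, and so $e_k(b)=e_k(a)=0$. Thus $b=0$, and the $a_k$ are the vertices of a regular $n$-gon. In particular, regular polygons are the only minimizers in Chui's problem.
\end{remark}

\end{document}
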